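\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}

\title{Polynomial-time preparation of thermofield double states for redundancy-free Pauli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the preparation of thermal states for a sum of $m$ Pauli operators that satisfy no multiplicative relation. This task is the quantum part of Hamiltonian decoded quantum interferometry, where it is called pilot state preparation. If each term anticommutes with at most $d$ others, general high-temperature algorithms need $\beta\lesssim 1/d$. Hastings and Schmidhuber reached $\beta\lesssim 1/\sqrt d$ in subexponential time and left open whether polynomial time is possible. We show that it is. For couplings of modulus at most one and $\beta^2(d+1)\le 1/4$, we prepare the thermofield double state within error $\ve$ by a circuit of size polynomial in $m$ and $\log(1/\ve)$. The polynomial does not depend on $d$, and unequal couplings only need to be square summable over each neighborhood. By the known hardness at large $\beta^2d$, the range of temperatures is optimal up to a constant factor unless $\mathrm{NP}\subseteq\mathrm{BQP}$. The proof uses no spectral gap or mixing time. It constructs an explicit antisymmetric operator that carries a product state exactly to the target. We also give the consequence for Hamiltonians with relations that can be decoded.
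\end{abstract}

\section{Introduction}
\label{sec:intro}

Preparing the Gibbs state of a many-body Hamiltonian, or its canonical purification, the thermofield double state, is among the basic tasks proposed for quantum computers. The task is intractable at low temperature, so one asks how far the temperature can be lowered while an efficient algorithm still exists. For a general Hamiltonian whose terms each interact with $d$ others, the known algorithms need an inverse temperature $\beta$ of order $1/d$ or smaller; see, for example, \cite{BLMT,RFA,HS}. To go further one has to exploit some structure in the terms.

Hamiltonian decoded quantum interferometry (HDQI), introduced by Schmidhuber et al.\ \cite{HDQI} as an extension of \cite{DQI}, does this for sums of Pauli operators. It first prepares a \emph{pilot state}, which depends only on the couplings and on which terms anticommute. It then accounts for the multiplicative relations among the terms by running a classical decoder. For commuting terms the thermal pilot state is a product state, but in general its preparation was left open. An efficient method was given in \cite{HDQI} when the connected components of the anticommutation graph have logarithmic size. Bu et al.\ \cite{BGL} treated general coefficients, and Wocjan \cite{Wocjan} handled a special family of connected graphs. The decoding step has been developed further in \cite{PQF,SWF}.

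The work closest to ours is that of Hastings and Schmidhuber \cite{HS}. They identified the thermal pilot state with the thermofield double of a \emph{redundancy-free} Hamiltonian, one whose terms obey no relations. They observed that each term must then occur an even number of times in any contribution to the partition function, so that the relevant parameter is $\beta^2d$ instead of $\beta d$. For small $\beta^2d$ they obtained a convergent polymer expansion and a classical approximation of the partition function, in polynomial time for fixed $d$. For large $\beta^2d$ they proved that this approximation problem is NP-hard. For the state itself, they obtained a subexponential algorithm at small $\beta^2d$, and a polynomial one, based on a parent Hamiltonian, at small $\beta d$. They left open polynomial-time preparation at small $\beta^2d$.

In this paper we settle that problem, for every anticommutation graph. The difficulty is that a term enters the state with amplitude of order $\beta$, so the amplitudes in a neighborhood add up to $\beta d$, which is of order $\sqrt d$. Only their squares have a small sum. Perturbation theory in operator norm does not detect this, since it is governed by rare configurations with many excited neighbors. We therefore avoid parent Hamiltonians, and construct directly an antisymmetric operator that generates a path from a product state to the pilot state. It is a sum of local matrix units. Each of them carries projectors which ensure that different patterns of excitations have orthogonal ranges, and this lets the amplitudes add in quadrature.

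Several ingredients come from earlier work. Driving a state along a prescribed path by a tailored generator is the idea of counterdiabatic driving \cite{DR,Berry} and of quantum imaginary time evolution \cite{Motta}. Repairing a perturbed weight one site at a time is in the spirit of the Kirkwood--Salsburg equations \cite{Ruelle} and of the recursive sampler of Anand and Jerrum \cite{AJ}. Encoding a matrix by two isometries goes back to Szegedy \cite{Szegedy}; see also \cite{GSLW}. What is new here is a recursion that produces an exactly antisymmetric generator, together with a bound on it under a square summability condition.

Section~\ref{sec:prelim} fixes notation and recalls the pilot state. Section~\ref{sec:model} states the assumption and constructs the generator. The main results are in Section~\ref{sec:main}, and Section~\ref{sec:hdqi} applies them to Hamiltonians with relations. Section~\ref{sec:proofs} contains the proofs, apart from three auxiliary lemmas that are placed in the Appendix.

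\section{Notations and preliminaries on Pauli Hamiltonians}
\label{sec:prelim}

The computational basis of $m$ qubits is written $\ket S$, $S\subseteq V=\{1,\dots,m\}$, where $S$ is the set of qubits equal to one. We write $X_j$ for the flip of qubit $j$, $X_F=\prod_{j\in F}X_j$, and $n_j=\ket1\bra1_j$. The projector onto the states in which all qubits of $C$ are zero is $\Pi_C=\prod_{j\in C}(I-n_j)$. For $F\subseteq C\subseteq V$ let
\[
T(F,C)=X_F\Pi_C .
\]
This operator maps $\ket S$ to $\ket{S\cup F}$ if $S\cap C=\emptyset$, and to zero otherwise. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix, and $M^\TT$ is the transpose of $M$.

\subsection{Pilot states}

Let $H=\sum_{j=1}^mJ_jP_j$, where $J_j\in\mathbb R$ and the $P_j$ are Hermitian Pauli operators on $n$ qubits. The \emph{anticommutation graph} $G$ has vertex set $V$, and $j\sim k$ if $P_jP_k=-P_kP_j$. We call the vertices \emph{sites}, and put $N[j]=\{j\}\cup\{k:k\sim j\}$. Let $P_S$ be the product of the $P_j$, $j\in S$, in increasing order. The Hamiltonian is \emph{redundancy-free} if no $P_S$ with $S\neq\emptyset$ is a multiple of the identity. Every graph occurs in this way, for instance with $P_j=X_j\prod_{k<j,\,k\sim j}Z_k$.

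Expand $e^{-\beta H/2}$ in its power series and sort each product, using only $P_j^2=I$ and the commutation signs. This gives
\begin{equation}
\label{eq:expansion}
e^{-\beta H/2}=\sum_{S\subseteq V}c_SP_S ,
\end{equation}
with real coefficients that depend only on $G$ and the numbers $\beta J_j$. In a redundancy-free realization, $c_\emptyset$ is the normalized trace of $e^{-\beta H/2}$. Hence $c_\emptyset\ge1$ by Jensen's inequality. The \emph{pilot state} and the \emph{thermofield double state} are the unit vectors
\[
\ket{\pi_\beta}\propto\sum_Sc_S\ket S,\qquad
\ket{\mathrm{TFD}_\beta}\propto(e^{-\beta H/2}\otimes I)\ket\Phi ,
\]
where $\ket\Phi$ consists of $n$ Bell pairs. Discarding the second half of $\ket{\mathrm{TFD}_\beta}$ leaves the Gibbs state $e^{-\beta H}/\tr e^{-\beta H}$.

\subsection{Block encodings and time-dependent evolution}

A unitary $U$ is an \emph{$\alpha$-block encoding} of $M$ if $(\bra0\otimes I)U(\ket0\otimes I)=M/\alpha$. A linear combination with unimodular coefficients of $\ell$ operators, each with a $1$-block encoding, has an $\ell$-block encoding obtained by selecting one of them in uniform superposition \cite{GSLW}.

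We use the truncated Dyson series algorithm \cite{LW,KSB} in the following form. Let $K(t)$, $0\le t\le1$, be Hermitian and continuously differentiable with $\|K'(t)\|\le\Lambda$. Suppose that a circuit applies an $\alpha$-block encoding of $K(t)$, $\alpha\ge1$, controlled on a register containing $t$. Then the evolution generated by $K$ from time $0$ to time $1$ can be implemented within error $\ve\le1/2$ by $O(\alpha\log(\alpha/\ve))$ calls to this circuit and its inverse. The register for $t$ needs $O(\log(\alpha(1+\Lambda)/\ve))$ bits. The number of further gates is polynomial in these two quantities and in the number of ancillas.

\section{Model assumption and construction of the generator}
\label{sec:model}

Our only assumption on the temperature is
\begin{equation}
\label{eq:assumption}
\beta^2\sum_{k\in N[j]}J_k^2\le\frac14\qquad\text{for every }j\in V .
\end{equation}
If $|J_j|\le1$ and $G$ has maximum degree $d$, this holds whenever $\beta^2(d+1)\le1/4$.

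Put $x_j=\beta|J_j|/2$. Terms with $x_j=0$ can be deleted. Changing the sign of $J_j$ multiplies $c_S$ by $-1$ when $j\in S$, which is undone by a $Z$ gate on qubit $j$. We may therefore assume that $-\beta H/2=\sum_jx_jP_j$ with all $x_j>0$. The path that we follow is
\[
\psi_t=\sum_St^{|S|}c_S\ket S,\qquad \widehat\psi_t=\psi_t/\|\psi_t\|,\qquad0\le t\le1 .
\]
Since $c_\emptyset\ge1$, it is well defined. It starts at $\ket\emptyset$ and ends at $\ket{\pi_\beta}$.

\subsection{Words and fields}

A \emph{word} of length $|w|=k\ge0$ is a point $w\in[0,1]^k$. It lists the times at which a term occurs in the time-ordered exponential. We call a word even or odd according to its length. Let $\nu_j$ be the measure on words which, on those of length $k$, equals $t^{\,k\bmod2}x_j^k/k!$ times Lebesgue measure. The empty word has mass one. For adjacent sites $j<k$ put
\[
\sigma_{jk}(w,w')=\sigma_{kj}(w',w)=(-1)^{\#\{(a,b):\,w_a>w'_b\}} .
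\]
This sign is $1$ if either word is empty.

A \emph{field} $f=(f_j)_{j\in V}$ assigns to each site a bounded measurable real function on words. It defines the vector
\begin{equation}
\label{eq:field}
\psi[f]=\int\prod_{j<k,\;j\sim k}\sigma_{jk}(w_j,w_k)\,\prod_jf_j(w_j)\;
\big|\{j:w_j\text{ is odd}\}\big\rangle\,\prod_j\nu_j(dw_j).
\end{equation}
Let $\chi$ be the indicator of even words, including the empty one. Let $f^C$ be the field equal to $\chi$ at the sites of $C$ and to $1$ elsewhere. Lemma~\ref{lem:words} shows that $\psi[f^C]=\Pi_C\psi_t$.

Given $f$, a site $j$ and a word $w$, the field $f^{j,w}$ is obtained by replacing $f_j$ with the indicator of the empty word and multiplying $f_k$ by $\sigma_{jk}(w,\cdot)$ for each $k\sim j$. It describes the other sites when the word at $j$ is fixed to be $w$.

\subsection{Rounds and histories}

We first explain the purpose of the construction. Suppose that a vector $v$ can be written as $B\psi_t$, where $B$ is a combination of the operators $T(F,C)$. Then
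\[
v=(B-B^\TT)\psi_t+B^\TT\psi_t .
\]
The first term has the antisymmetric form that we want. The second is a combination of vectors $T(F,C)^\TT\psi_t$. A \emph{round} is a procedure that rewrites such a vector in the form $B\psi_t$ again, so that the step can be repeated.

A round starts from a pair $(F_0,C_0)$ with $F_0\subseteq C_0\neq\emptyset$. It maintains a field $f$ and three sets: the flipped sites $F$, the closed sites $C$ and the disturbed sites $D$. Initially $C=C_0$ and $F=D=\emptyset$. The round consists of \emph{moves}. A move takes place at a prescribed site $j$, chooses a word $w$, and has a numerical \emph{factor}. It is \emph{idle} if $w$ is empty. To \emph{pin} $w$ at $j$ means to replace $f$ by $f^{j,w}$ and $D$ by $D\cup N[j]$. The round opens in one of two ways.

\begin{itemize}
\item[(E)] If $F_0\neq\emptyset$, set $f=f^{C_0\setminus F_0}$. For each $j\in F_0$ in increasing order, make an \emph{erasing move}: choose an odd word $w$, with factor $f_j(w)$, and pin it at $j$.

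\item[(R)] If $F_0=\emptyset$, make a \emph{releasing move} at $j=\max C$. It is either idle or odd. An idle move has factor $1$ and deletes $j$ from $C$. It is followed by another releasing move, unless $C$ has become empty, in which case the round \emph{dies}. A move with an odd word $w$ has factor $-1$. It sets $f=f^{C\setminus\{j\}}$ and $F=\{j\}$, pins $w$ at $j$, and ends the opening.
\end{itemize}
After the opening, the following step is repeated as long as $D\neq\emptyset$.
\begin{itemize}
\item[(C)] Make a \emph{cleaning move} at $j=\min D$. An idle move has factor $1$, replaces $f_j$ by $\chi$, and deletes $j$ from $D$. A move with a nonempty word $w$ has factor $f_j(w)-\chi(w)$ and pins $w$ at $j$. An odd word is allowed only if $j\notin C$, and then $j$ is added to $F$. In every case, the move ends by adding $j$ to $C$.
\end{itemize}
When $D$ becomes empty, the round is \emph{complete} and ends at the current pair $(F,C)$.

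All the fields that occur take values in $[-1,1]$. Thus each factor has modulus at most $1$, except for nonempty even cleaning moves, where the bound is $2$. The sets $F,C,D$, and the site and type of the next move, depend on the chosen words only through their lengths.

Let $\cH_{i,\rho}$ be the set of sequences of lengths that make up $\rho$ consecutive complete rounds. Here the first round starts from $(\emptyset,\{i\})$, and each later round starts where the previous one ended. We call such a sequence $h$ a \emph{history}. Let $(F_h,C_h)$ be its final pair and $T_h=T(F_h,C_h)$. Let $\deg h$ be the sum of its lengths and $o(h)$ the number of odd lengths. If the moves of $h$ have sites $j_a$ and lengths $k_a$, its weight is
\begin{equation}
\label{eq:weight}
W(h)=\Big(\prod_a\frac{x_{j_a}^{k_a}}{k_a!}\Big)\,
\mathbb E\Big[\prod_a(\text{factor of move }a)\Big],
\end{equation}
where the words are independent and uniform on $[0,1]^{k_a}$. We use the same notation for a single complete round with any starting pair. The field is reset in each opening, so $W$ is multiplicative over rounds.

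Every complete round contains an odd word, and so $1\le\rho\le o(h)\le\deg h$. A round has at most $m$ idle releasing moves, and at most $m$ idle cleaning moves for each nonempty word. Hence a history has at most $(2m+1)\deg h$ moves, and only finitely many histories have a given degree.

The generator and its truncations are
\begin{equation}
\label{eq:generator}
A_L(t)=\sum_{i=1}^m\sum_{\rho=1}^L\ \sum_{h\in\cH_{i,\rho},\ \deg h\le L}t^{\,o(h)-1}W(h)\,(T_h^\TT-T_h),
\qquad A(t)=\lim_{L\to\infty}A_L(t).
\end{equation}
They are real and antisymmetric.

\begin{example}
Let $m=1$ and $\theta=\tanh x_1$. The cleaning moves of a round sum to the geometric series for $1/\cosh x_1$. Rounds opened by (R) and by (E) alternate, and contribute $-t\theta$ and $t\theta$ respectively. Therefore $A(t)=\theta(1+t^2\theta^2)^{-1}(\ket1\bra0-\ket0\bra1)$. This generates the rotation by the angle $\arctan(t\theta)$, which takes $\ket0$ to $\widehat\psi_t$.
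\end{example}

\section{Main results}
\label{sec:main}

We take the numbers $\beta J_j$ to be rationals with at most $b$ bits. Circuits consist of one- and two-qubit gates and may use ancillas initialized to zero. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $H=\sum_{j=1}^mJ_jP_j$ be a Pauli Hamiltonian satisfying \eqref{eq:assumption}, and let $0<\ve\le1/2$. From its anticommutation graph and the numbers $\beta J_j$, a classical algorithm computes in time $\mathrm{poly}(m,b,\log(1/\ve))$ a quantum circuit whose output is within distance $\ve$ of $\ket{\pi_\beta}\ket{0\cdots0}$.

If $H$ is redundancy-free and acts on $n$ qubits, then $\ket{\mathrm{TFD}_\beta}$, and hence the Gibbs state, can be prepared within the same error in time $\mathrm{poly}(m,n,b,\log(1/\ve))$. The polynomials do not depend on the graph or on its degree.
\end{theorem}

The theorem rests on the fact that \eqref{eq:generator} converges geometrically and generates the path exactly. From now on $r=1.01$.

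\begin{proposition}
\label{prop:generator}
Under \eqref{eq:assumption}, for all $t\in[0,1]$ the limit in \eqref{eq:generator} exists and satisfies
\begin{equation}
\label{eq:tail}
\|A(t)-A_L(t)\|\le2m\sum_{k>L}k\,r^{-k},
\end{equation}
and
\begin{equation}
\label{eq:ode}
\frac{d}{dt}\widehat\psi_t=A(t)\widehat\psi_t .
\end{equation}
\end{proposition}

The convergence is not obtained by summing $|W(h)|$, because a disturbed site offers odd moves of weight about $\beta$ at each of $d$ neighbors. We treat the odd moves in two ways. An odd move that flips a site before the last round is followed by an erasing move at the same site, and the two together cost $\beta^2$. The flips of the last round are not paired, but they can be read off from the output of $T_h$. They therefore contribute orthogonal vectors. The next lemma makes this precise, and its proof also yields the circuit.

\begin{lemma}
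\label{lem:block}
Assume \eqref{eq:assumption}. For all $i\in V$, all $\rho,L\ge1$, and every function $u$ from histories to $[-1,1]$, the operator
\[
M_u=\sum_{h\in\cH_{i,\rho},\ \deg h\le L}u(h)\,r^{\deg h}\,W(h)\,T_h
\]
satisfies $\|M_u\|\le1$. If $u$ is computable in polynomial time, then a $1$-block encoding of $M_u$ can be implemented within error $\eta$ by a uniform circuit of size $\mathrm{poly}(m,L,b,\log(1/\eta))$.
\end{lemma}

\medskip
\noindent\textbf{Remarks on the temperature range.}
The scaling $\beta\asymp1/\sqrt d$ cannot be improved unless $\mathrm{NP}\subseteq\mathrm{BQP}$. Indeed, Gibbs states at all inverse temperatures up to $\beta$ give a relative approximation of the partition function, by integrating the mean energy. This approximation problem is NP-hard for redundancy-free Pauli Hamiltonians when $\beta^2d$ is sufficiently large \cite{HS}. We have not tried to optimize the constant $1/4$.

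Condition \eqref{eq:assumption} does not require the graph to be sparse. With a mean-field normalization, in which $\sum_{k\in N[j]}J_k^2\le1$ for all $j$, the pilot state can be prepared for every $\beta\le1/2$.

Our results concern Pauli terms, which is the setting of HDQI. We make no claim about the wider class of non-Pauli redundancy-free Hamiltonians defined in \cite{HS}, or about the gap of the parent Hamiltonian studied there.

\section{Application to Hamiltonians with relations}
\label{sec:hdqi}

Now let the $P_j$ be arbitrary, and consider $H_v=\sum_jv_jJ_jP_j$ with $J_j\ge0$ and signs $v\in\{\pm1\}^m$. The \emph{syndrome} of $S\subseteq V$ is the Pauli operator $P_S$ up to its phase. A decoder \emph{corrects $\ell$ errors} if it recovers every $S$ with $|S|\le\ell$ from its syndrome.

We use two results of \cite[Section II and Theorem 1]{HS}. Let $Y$ be the random set obtained by measuring the pilot state. First,
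\begin{equation}
\label{eq:stochastic}
\Pr(S\subseteq Y)\le\prod_{j\in S}(\beta J_j/2)^2\qquad\text{for all }S\subseteq V .
\end{equation}
Second, suppose that a decoder fails on $Y$ with probability $\gamma$, and that the pilot state is prepared with squared fidelity at least $1-\ve_{\mathrm p}$. Then, for all but a fraction $\delta$ of the sign vectors $v$, the output of HDQI is within trace distance $\sqrt{\ve_{\mathrm p}}+\sqrt{2\gamma/\delta}$ of the thermofield double of $H_v$. Together with Theorem~\ref{thm:main}, these leave decoding as the only obstacle in the range \eqref{eq:assumption}.

\begin{corollary}
\label{cor:hdqi}
Suppose that \eqref{eq:assumption} holds, that a polynomial-time decoder corrects $\ell$ errors, and that $\beta^2\sum_jJ_j^2\le\ell$. Let $0<\delta<1$. For all but a fraction $\delta$ of the sign vectors $v$, the thermofield double of $H_v$ can be prepared in time $\mathrm{poly}(m,n,b,\log(1/\ve))$ within trace distance
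\[
\ve+(2/\delta)^{1/2}(e/4)^{(\ell+1)/2}.
\]
\end{corollary}

\begin{example}
Suppose that each $P_j$ acts on exactly $k$ qubits, that $2\ell\le m$, and that any $s$ terms, $1\le s\le2\ell$, together touch more than $3ks/4$ qubits. Then the flip decoder of Sipser and Spielman \cite{SS} corrects $\ell$ errors. It multiplies the syndrome by any term that lowers its weight, for as long as one exists.

To see this, consider a current error set of size $s\in[1,2\ell]$. More than $ks/2$ qubits are touched by exactly one of its terms. Some term therefore has more than $k/2$ such qubits, and multiplying by it lowers the weight. The weight starts at no more than $k\ell$, so the error set never reaches size $2\ell$. Hence the decoder can stop only at the empty set.

For $J_j\le1$, Corollary~\ref{cor:hdqi} then applies when $\beta^2\le\min\{1/(4d+4),\,\ell/m\}$, however large the components of the anticommutation graph are.
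\end{example}

\section{Proofs}
\label{sec:proofs}

We prove Lemma~\ref{lem:block} first, and then the other results in turn.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Put
\[
y_j=rx_j,\qquad s_j=\sinh y_j,\qquad K=5/2,\qquad p_j=Ks_j^2,\qquad\lambda=6/5 .
\]
By \eqref{eq:assumption}, $\sum_{k\in N[j]}y_k^2\le r^2/16<0.064$. For $y^2\le0.064$ we have $\sinh^2y\le1.025\,y^2$. Hence $\sum_{k\in N[j]}p_k\le2.5\times1.025\times0.064<1/6$, and so
\begin{equation}
\label{eq:constants}
\prod_{k\in N[j]}(1-p_k)^{-1}\le\lambda,\qquad\lambda^5\le K .
\end{equation}

\emph{Step 1: two samplers.}
Let $\mu_j^{\rm o}(k)=y_j^k/(k!\,s_j)$ for odd $k$, and $\mu_j^{\rm e}(k)=y_j^k/(k!\,(\cosh y_j-1))$ for even $k\ge2$. Both are probability distributions. The \emph{forward sampler} runs $\rho$ rounds from $(\emptyset,\{i\})$, and chooses the length of a move at $j$ as follows.
\begin{itemize}
\item For an erasing move, it draws the length from $\mu_j^{\rm o}$.
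\item For a releasing or cleaning move, it tosses a \emph{parity coin}, which shows ``odd'' with probability $p_j$. On ``odd'' it draws the length from $\mu_j^{\rm o}$.
\item If the coin does not show ``odd'', a releasing move is idle. A cleaning move is then idle with probability $1-p_j$, and otherwise has its length drawn from $\mu_j^{\rm e}$.
\end{itemize}
The sampler stops with a failure symbol if a round dies, if it picks a move that is not allowed, or if the total length would exceed $L$. Its output, the list of lengths with the failure symbol if any, is called a \emph{record}. There are finitely many records. Let $p(R)$ be the probability of the record $R$.

The \emph{backward sampler} takes a set $S\subseteq V$ as input. It differs from the forward sampler only in round $\rho$, where it does not toss the parity coins but reads them from $S$. With $C$ the current closed set, the coin of a releasing move at $j$ shows ``odd'' exactly when $S\cap C=\{j\}$. The coin of a cleaning move at $j$ shows ``odd'' exactly when $j\in S\setminus C$. Let $q(R\mid S)$ be the probability of the record $R$.

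For a history $h\in\cH_{i,\rho}$ of degree at most $L$, let $q(h)$ be $p(h)$ with the probabilities of the parity coins of round $\rho$ omitted. We claim that
\begin{equation}
\label{eq:read}
q(h\mid S)=q(h)\qquad\text{whenever }S\cap C_h=F_h .
\end{equation}
It suffices to check that the coins read from $S$ agree with the moves of $h$ in round $\rho$. After the opening, $C$ only grows, and a site can enter $F$ only at the move that closes it.

Consider a cleaning move at $j$. If $j\in C$, the move is not odd and the coin agrees. If $j\notin C$, then $j\in C_h$, and $j\in F_h$ exactly when this move is odd. The coin agrees again.

Next suppose that the round opens by (R), with the odd releasing move at $j^*$ and closed set $C^*$ at that time. Then $C^*\subseteq C_h$ and $F_h\cap C^*=\{j^*\}$, so $S\cap C^*=\{j^*\}$ and the coin shows ``odd''. At an earlier releasing move, at some $j>j^*$, we have $j^*\in S\cap C$, so the coin does not show ``odd''. This proves \eqref{eq:read}.

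\emph{Step 2: a bound for each history.}
We show that
\begin{equation}
\label{eq:pathwise}
r^{\deg h}|W(h)|\le\sqrt{p(h)q(h)} .
\end{equation}
The left side is at most the product over moves of $y_j^k/k!$, with an extra factor $2$ for each nonempty even cleaning move. The right side is the product of the probabilities of the moves, except that the probability of each parity coin of round $\rho$ is replaced by its square root. The ratio of the two products is itself a product over moves. The contribution of a move at $j$, which we call its \emph{cost}, is bounded as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Move & Bound on the cost\\
\hline
idle releasing & $(1-p_j)^{-1}$\\
idle cleaning & $(1-p_j)^{-2}$\\
nonempty even cleaning & $2(\cosh y_j-1)/\{(1-p_j)p_j\}\le\lambda/K$\\
erasing & $s_j$\\
odd releasing or cleaning, before round $\rho$ & $s_j/p_j=1/(Ks_j)$\\
odd releasing or cleaning, in round $\rho$ & $s_j/\sqrt{p_j}=K^{-1/2}$\\
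\hline
\end{tabular}
\end{center}
In the third row we used $2(\cosh y-1)\le\sinh^2y$. We now charge the cost of every idle move to a move that is not idle.

An idle cleaning move at $k$ is charged to the latest preceding move that pinned a word at a site $j$ with $k\in N[j]$. The idle move deletes $k$ from $D$, and only another such pinning can put it back. So a move at $j$ is charged at most once for each $k\in N[j]$. By \eqref{eq:constants}, these charges multiply to at most $\lambda^2$.

Now consider the idle releasing moves. Suppose that a round inserts a site $k$ into $C$. Then $k\in N[j]$ for some nonempty releasing or cleaning move at $j$ in that round. Indeed, $k$ must have been disturbed, and the sites disturbed by erasing moves were already closed in the previous round, when the sites of $F_0$ were flipped. Assign the insertion to one such move. Assign the initial presence of $i$ in $C$ to the first move of $h$, which is an odd releasing move at $i$.

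An idle releasing move at $k$ is charged to the move responsible for the latest insertion of $k$, which lies in an earlier round. Each insertion is undone at most once, and a round inserts each site at most once. So these charges on any one move multiply to at most $\lambda$. No such charge falls on an erasing move or on a move of round $\rho$.

Finally, an odd releasing or cleaning move at $j$ before round $\rho$ puts $j$ into $F$. It therefore causes exactly one erasing move at $j$ in the next round, and all erasing moves arise in this way. We group these two moves together. Including the charges, the total costs are at most
\begin{align*}
(\lambda/K)\cdot\lambda^2\cdot\lambda&=\lambda^4/K&&\text{for a nonempty even move},\\
(Ks_j)^{-1}s_j\cdot\lambda^2\cdot\lambda^2\cdot\lambda&=\lambda^5/K&&\text{for an odd move and its erasing move},\\
K^{-1/2}\cdot\lambda^2&=(\lambda^4/K)^{1/2}&&\text{for an odd releasing or cleaning move in round }\rho .
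\end{align*}
Each is at most $1$ by \eqref{eq:constants}, which proves \eqref{eq:pathwise}. We used only the pointwise bounds on the factors. Hence \eqref{eq:pathwise} also holds when the expectation in \eqref{eq:weight} is replaced by its integrand.

\emph{Step 3: factorization.}
Add a register with one basis vector for each record, and define isometries
\[
U_1\ket S=\sum_R\sqrt{p(R)}\,\ket R\ket S,\qquad
U_2\ket S=\sum_R\sqrt{q(R\mid S)}\,\ket R\ket S .
\]
For $h\in\cH_{i,\rho}$ with $\deg h\le L$, put $g(h)=u(h)r^{\deg h}W(h)/\sqrt{p(h)q(h)}$. Let
\[
\Gamma=\sum_hg(h)\,\ket h\bra h\otimes T_h .
\]
This operator is block diagonal, so $\|\Gamma\|\le1$ by \eqref{eq:pathwise}. If $\bra{S'}T_h\ket S\neq0$, then $S'\cap C_h=F_h$. Hence \eqref{eq:read} gives
\[
\bra{S'}U_2^\TT\Gamma U_1\ket S=\sum_h\sqrt{q(h)}\,g(h)\sqrt{p(h)}\,\bra{S'}T_h\ket S=\bra{S'}M_u\ket S .
\]
Thus $M_u=U_2^\TT\Gamma U_1$ and $\|M_u\|\le1$.

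\emph{Step 4: circuits.}
A record has $O(mL)$ entries, each being a length in $\{0,\dots,L\}$, the failure symbol, or a padding symbol. The distribution of the next entry is computable in polynomial time from the earlier entries and, for the backward sampler, from $S$. We implement $U_1$ and $U_2$ one entry at a time. Compute this distribution reversibly, prepare its square root in a fresh register, and uncompute. Nothing remains except the record.

The integrand in \eqref{eq:weight} depends only on the relative order of the at most $L$ times. That order is generated by a uniformly random permutation of $L$ symbols, which can be encoded by independent uniform integers in $\{1\},\{1,2\},\dots,\{1,\dots,L\}$. Thus $g(h)$ is the average, over such codes $\xi$, of numbers $g(h,\xi)$ that are computable in polynomial time. By Step 2 they lie in $[-1,1]$. Set $g(R,\xi)=0$ for records that are not histories.

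To block encode $\Gamma$, prepare the uniform superposition over $\xi$, and rotate an ancilla so that its $\ket0$ amplitude is $g(R,\xi)$. If the record is a history $h$, flag a second ancilla when some qubit in $C_h$ is one, and then flip the qubits in $F_h$. Finally, undo the preparation of $\xi$. Composing with the circuit for $U_1$ and the inverse of the circuit for $U_2$ gives a $1$-block encoding of $M_u$.

Only arithmetic operations, square roots and elementary functions are needed, and polynomially many bits of precision give error $\eta$. The circuit is uniform in $i$, $\rho$ and any parameter of $u$, so these may be supplied in control registers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generator}]
Apply Lemma~\ref{lem:block} with $u$ supported on the histories of degree $k$. Since $\rho\le k$ for such histories, for every $i$ and every $u$ with $|u|\le1$ we get
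\begin{equation}
\label{eq:degree}
\Big\|\sum_{\rho\ge1}\ \sum_{h\in\cH_{i,\rho},\ \deg h=k}u(h)W(h)T_h\Big\|\le k\,r^{-k}.
\end{equation}
Taking $u(h)=t^{o(h)-1}$ proves \eqref{eq:tail}. In particular, $A(t)$ is continuous on $[0,1]$.

Fix $t\in(0,1]$ and $i\in V$. Replace each $x_j$ by $\zeta x_j$, where $\zeta$ is a formal variable, and write $\psi=\psi(\zeta)$ for the resulting version of $\psi_t$. Put
\[
M_\rho=\sum_{h\in\cH_{i,\rho}}\zeta^{\deg h}\,t^{o(h)}W(h)T_h,\qquad M=\sum_{\rho\ge1}M_\rho .
\]
These are well-defined formal power series, since $M_\rho=O(\zeta^\rho)$. Lemma~\ref{lem:round} for the pair $(\emptyset,\{i\})$ reads $(I-n_i)\psi=\psi+M_1\psi$. Thus $M_1\psi=-n_i\psi$.

Next apply Lemma~\ref{lem:round} to the pair $(F_h,C_h)$ for each $h\in\cH_{i,\rho}$. Appending a complete round to $h$ produces each history of $\cH_{i,\rho+1}$ exactly once, and weights multiply. Therefore
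\[
M_\rho^\TT\psi=a_\rho\psi+M_{\rho+1}\psi,
\]
where $a_\rho=O(\zeta^\rho)$ is a scalar series that collects the rounds which die. Equivalently,
\[
M_\rho\psi-M_{\rho+1}\psi=(M_\rho-M_\rho^\TT)\psi+a_\rho\psi .
\]
Summing over $\rho$, we find that
\[
\varphi:=n_i\psi-(M^\TT-M)\psi=-\Big(\sum_\rho a_\rho\Big)\psi .
\]
In particular, $\varphi\otimes\psi=\psi\otimes\varphi$ as formal series.

The series $\psi(\zeta)$ is entire, and $M(\zeta)$ converges for $|\zeta|<r$ by \eqref{eq:degree}. So the last identity holds at $\zeta=1$. Since $\psi_t\neq0$, it follows that $\varphi(1)$ is a real multiple of $\psi_t$.

Summing $M^\TT-M$ at $\zeta=1$ over $i$ gives $tA(t)$. Also $\sum_in_i\psi_t=t\,d\psi_t/dt$. Hence $d\psi_t/dt-A(t)\psi_t$ is a multiple of $\psi_t$, and so is $d\widehat\psi_t/dt-A(t)\widehat\psi_t$. Both terms of the latter vector are orthogonal to $\widehat\psi_t$. For the first this holds because $\widehat\psi_t$ is a real unit vector, and for the second because $A(t)$ is antisymmetric. The vector therefore vanishes. This proves \eqref{eq:ode} for $t>0$, and the case $t=0$ follows by continuity.
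\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $L=O(\log(m/\ve))$ so that the right side of \eqref{eq:tail} is at most $\ve/3$. Both $A(t)$ and $A_L(t)$ generate orthogonal evolutions. By \eqref{eq:ode} and Duhamel's formula, evolving $\ket\emptyset$ under $A_L(t)$ for $0\le t\le1$ produces a vector within $\ve/3$ of $\ket{\pi_\beta}$.

By \eqref{eq:generator}, $A_L(t)$ is a sum of $mL$ operators $M_u^\TT-M_u$, with $u(h)=t^{o(h)-1}r^{-\deg h}$. The inverse of a block encoding of $M_u$ encodes $M_u^\TT$. Lemma~\ref{lem:block} therefore gives a $2mL$-block encoding of the Hermitian operator $\mathrm iA_L(t)$, controlled on $t$. Applying the lemma to $L^{-1}\partial u/\partial t$, which has modulus at most one since $o(h)\le L$, gives $\|A_L'(t)\|\le2mL^2$.

The Dyson series algorithm of Section~\ref{sec:prelim} now implements the evolution within error $\ve/3$, using $Q=O(m\log^2(m/\ve))$ calls. We implement each call within error $\ve/(3Q)$. The resulting circuit has size $\mathrm{poly}(m,b,\log(1/\ve))$ and total error at most $\ve$. The $Z$ gates of Section~\ref{sec:model} restore the signs of the couplings. The statement about the thermofield double follows from Lemma~\ref{lem:tfd}.
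\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hdqi}]
The decoder can fail only if $Y$ contains a set of size $\ell+1$. By \eqref{eq:stochastic}, the failure probability satisfies
\[
\gamma\le\frac1{(\ell+1)!}\Big(\sum_j\frac{\beta^2J_j^2}4\Big)^{\ell+1}
\le\frac{(\ell/4)^{\ell+1}}{(\ell+1)!}\le(e/4)^{\ell+1}.
\]
Theorem~\ref{thm:main} supplies a pilot state with $\ve_{\mathrm p}\le\ve^2$. The claim follows from the second result quoted in Section~\ref{sec:hdqi}.
\end{proof}

\appendix
\section*{Appendix: Proofs of auxiliary results}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The first lemma relates fields to the pilot state. Write $f[j\to g]$ for the field obtained from $f$ by replacing $f_j$ with $g$.

\begin{lemma}
\label{lem:words}
For every $C\subseteq V$ we have $\psi[f^C]=\Pi_C\psi_t$. For every field $f$, site $j$ and bounded measurable function $g$ on words,
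\begin{equation}
\label{eq:pin}
\psi\big[f[j\to g]\big]=\int g(w)\,X_j^{|w|}\,\psi[f^{j,w}]\,\nu_j(dw).
\end{equation}
Both identities also hold degree by degree in the variables $x_1,\dots,x_m$.
\end{lemma}

\begin{proof}
Fix multiplicities $k_1,\dots,k_m$ with sum $k$. Give each of the $k_j$ copies of $P_j$ an independent uniform time, and multiply all the copies in increasing order of time. Each arrangement with these multiplicities occurs with probability $\prod_jk_j!/k!$. Multiplying by $\prod_jx_j^{k_j}/k_j!$ gives $\prod_jx_j^{k_j}/k!$, which is the coefficient of that arrangement in $\exp(\sum_jx_jP_j)$.

Sorting the product by site exchanges a copy of $P_j$ with a copy of $P_l$, $j<l$, exactly when the former has the later time. The sorted product is therefore $P_S$ times the product of signs in \eqref{eq:field}, where $S$ is the set of sites of odd multiplicity. The measures $\nu_j$ contribute the extra factor $t^{|S|}$. Hence $\psi[f^\emptyset]=\psi_t$. The field $f^C$ retains exactly the terms with $S\cap C=\emptyset$.

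For \eqref{eq:pin}, fix $w_j=w$ in \eqref{eq:field}. The signs that involve $j$ are absorbed into the fields of its neighbors. The remaining integral is $\psi[f^{j,w}]$, with qubit $j$ flipped if $w$ is odd.
\end{proof}

The next lemma shows that a round has the effect described in Section~\ref{sec:model}.

\begin{lemma}
\label{lem:round}
Replace each $x_j$ by $\zeta x_j$, and write $\psi$ for the resulting version of $\psi_t$. For $F_0\subseteq C_0\neq\emptyset$, as formal power series in $\zeta$,
\[
T(F_0,C_0)^\TT\psi=\Ind\{F_0=\emptyset\}\,\psi+\sum_h\zeta^{\deg h}\,t^{o(h)}W(h)\,T_h\psi,
\]
where $h$ runs over the complete rounds that start from $(F_0,C_0)$.
\end{lemma}

\begin{proof}
We show that the opening expands the left side into vectors $X_F\psi[f]$, and that each cleaning move expands one such vector into others. In both cases, a move has its factor as coefficient, and a nonempty word at $j$ is integrated against $\nu_j$.

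Suppose that $F_0\neq\emptyset$. Then $T(F_0,C_0)^\TT\psi=\Pi_{C_0}X_{F_0}\psi=X_{F_0}\psi[f']$. Here $f'$ is the indicator of odd words on $F_0$, equals $\chi$ on $C_0\setminus F_0$, and equals $1$ elsewhere. Apply \eqref{eq:pin} at the sites of $F_0$ in increasing order. Each application produces a flip $X_j$, which cancels the corresponding flip in $X_{F_0}$. Its coefficient is the product of the signs acquired from neighbors pinned earlier, and this is the factor $f_j(w)$ in (E).

Suppose that $F_0=\emptyset$. For $j=\max C$, Lemma~\ref{lem:words} gives
\[
\Pi_C\psi=\Pi_{C\setminus\{j\}}\psi-n_j\Pi_{C\setminus\{j\}}\psi
=\Pi_{C\setminus\{j\}}\psi-\int_{w\text{ odd}}X_j\,\psi\big[(f^{C\setminus\{j\}})^{j,w}\big]\,\nu_j(dw).
\]
These are the two options in (R). Repeating the identity on the first term leaves the single term $\psi$ when the round dies.

After either opening, the following statements hold, and every cleaning move preserves them.
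\begin{itemize}
\item[(a)] Every $f_j$ equals $1$ on the empty word.
\item[(b)] $F\subseteq C$, and $f_j$ vanishes on odd words for every $j\in C$.
\item[(c)] $f_j=f^C_j$ for every $j\notin D$.
\end{itemize}
Apply \eqref{eq:pin} with $g=f_j-\chi$, which vanishes on the empty word by (a). This gives
\[
X_F\psi[f]=X_F\psi\big[f[j\to\chi]\big]
+\int_{|w|\ge1}\big(f_j(w)-\chi(w)\big)\,X_FX_j^{|w|}\,\psi[f^{j,w}]\,\nu_j(dw).
\]
By (b), odd words contribute only if $j\notin C$, and then $X_FX_j=X_{F\cup\{j\}}$. These are the options in (C). When $D=\emptyset$, statement (c) gives $X_F\psi[f]=X_F\Pi_C\psi=T(F,C)\psi$.

A partial round whose words have total length $k$ has at most $m+(m+1)k$ moves. So the terms that are unfinished after many moves have high order in $\zeta$, and the expansion converges formally. Integrating the product of the factors over the words gives $\zeta^{\deg h}t^{o(h)}W(h)$.
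\end{proof}

The last lemma is the conversion used in \cite{HDQI,HS}. We include the proof for completeness.

\begin{lemma}
\label{lem:tfd}
If $H$ is redundancy-free, then a circuit of size $\mathrm{poly}(m,n)$ maps $\ket{\pi_\beta}\ket{0\cdots0}$ to $\ket{0\cdots0}\ket{\mathrm{TFD}_\beta}$.
\end{lemma}

\begin{proof}
Prepare $\ket\Phi$, and apply $P_m,\dots,P_1$ to its first half, each controlled on the corresponding qubit of the pilot register. This maps $\ket S\ket\Phi$ to $\ket S(P_S\otimes I)\ket\Phi$. In the Bell basis, the second factor is a basis vector up to a phase, and its label is a linear function of $S$ over $\mathbb F_2$. This function is injective because $H$ is redundancy-free. Using a left inverse found by Gaussian elimination, reset the first register to zero, and then undo the change of basis. By \eqref{eq:expansion}, the result is $\ket{0\cdots0}\ket{\mathrm{TFD}_\beta}$.
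\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} K. Anand and M. Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.} 51, 2022.

\bibitem{BLMT} A. Bakshi, A. Liu, A. Moitra and E. Tang. High-temperature Gibbs states are unentangled and efficiently preparable. In \emph{Proc. FOCS}, 2024.

\bibitem{Berry} M. V. Berry. Transitionless quantum driving. \emph{J. Phys. A} 42, 365303, 2009.

\bibitem{BGL} K. Bu, W. Gu and X. Li. Hamiltonian decoded quantum interferometry for general Pauli Hamiltonians. arXiv:2601.18773, 2026.

\bibitem{DR} M. Demirplak and S. A. Rice. Adiabatic population transfer with control fields. \emph{J. Phys. Chem. A} 107, 9937--9945, 2003.

\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low and N. Wiebe. Quantum singular value transformation and beyond. In \emph{Proc. STOC}, 2019.

\bibitem{HS} M. B. Hastings and A. Schmidhuber. On the complexity of redundancy-free quantum Hamiltonians. arXiv:2610.03697, 2026.

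\bibitem{DQI} S. P. Jordan et al. Optimization by decoded quantum interferometry. \emph{Nature} 646, 2025.

\bibitem{KSB} M. Kieferov\'a, A. Scherer and D. W. Berry. Simulating the dynamics of time-dependent Hamiltonians with a truncated Dyson series. \emph{Phys. Rev. A} 99, 042314, 2019.

\bibitem{LW} G. H. Low and N. Wiebe. Hamiltonian simulation in the interaction picture. arXiv:1805.00675, 2018.

\bibitem{Motta} M. Motta et al. Determining eigenstates and thermal states on a quantum computer using quantum imaginary time evolution. \emph{Nature Physics} 16, 205--210, 2020.

\bibitem{PQF} C. Piveteau, Y. Quek and M. I. Franco Garrido. Gibbs state preparation through quantum decoding. arXiv:2610.03566, 2026.

\bibitem{RFA} C. Rouz\'e, D. Stilck Fran\c{c}a and \'A. M. Alhambra. Efficient thermalization and universal quantum computing with quantum Gibbs samplers. \emph{Nature Physics} 22, 1123, 2026.

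\bibitem{Ruelle} D. Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, New York, 1969.

\bibitem{HDQI} A. Schmidhuber, J. Z. Lu, N. Shutty, S. Jordan, A. Poremba and Y. Quek. Hamiltonian decoded quantum interferometry. arXiv:2510.07913, 2025.

\bibitem{SWF} Z.-X. Shang, Y. Wang and D. Stilck Fran\c{c}a. Quantum Gibbs state preparation via relative decoding: from fast-mixing sources to broader target classes. arXiv:2610.06667, 2026.

\bibitem{SS} M. Sipser and D. A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1710--1722, 1996.

\bibitem{Szegedy} M. Szegedy. Quantum speed-up of Markov chain based algorithms. In \emph{Proc. FOCS}, 2004.

\bibitem{Wocjan} P. Wocjan. A factorization identity for twisted multinomial coefficients with application to pilot states in Hamiltonian decoded quantum interferometry. arXiv:2604.01022, 2026.

\end{thebibliography}

\end{document}
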